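\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torsion in degree not divisible by 8]{On the torsion of rational elliptic curves\\ over number fields of degree not divisible by 8}
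\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 11G15, 11G18}
\keywords{Elliptic curves, torsion subgroup, base change, Galois representations.}

\begin{abstract}
For every positive integer $d$ not divisible by $8$, we determine the groups that occur as the torsion subgroup of an elliptic curve $E/\Q$ over a number field of degree $d$. We also decide which of them occur for infinitely many $j$-invariants. The results are unconditional and contain the known classification over sextic fields. In degree $12$ there are exactly $50$ groups, of which $40$ occur infinitely often.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. By the Mordell--Weil theorem the group $E(K)_{\tors}$ is finite, and it can be generated by two elements. As in \cite{DGJ}, we abbreviate $\Z/n\Z$ to $(n)$ and $\Z/m\Z\times\Z/n\Z$ to $(m,n)$. This paper is about the following problem.

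\begin{question}
Fix $d\ge1$. Which groups have the form $E(K)_{\tors}$ with $E$ defined over $\Q$ and $[K:\Q]=d$? Which of them are attained by infinitely many curves?
\end{question}

We use the customary names for the two answers.
\begin{itemize}
\item $\Phi_\Q(d)$ is the set of isomorphism classes of such groups.
\item $\Phi_\Q^\infty(d)$ is the subset of those that occur for infinitely many values of $j(E)$.
\end{itemize}
The first four degrees are due to Mazur \cite{Ma}, Najman \cite{N1}, Chou \cite{Ch}, and Gonz\'alez-Jim\'enez and Najman \cite{GJN1}:
\begin{align*}
\Phi_\Q(1)&=\{(n)\mid n=1,\dots,10,12\}\cup\{(2,2n)\mid n=1,\dots,4\},\\
\Phi_\Q(2)&=\Phi_\Q(1)\cup\{(15),(16),(2,10),(2,12),(3,3),(3,6),(4,4)\},\\
\Phi_\Q(3)&=\Phi_\Q(1)\cup\{(13),(14),(18),(21),(2,14)\},\\
\Phi_\Q(4)&=\Phi_\Q(2)\cup\{(13),(20),(24),(2,16),(4,8),(5,5),(6,6)\}.
\end{align*}
In these degrees every group other than $(15)$ and $(21)$ occurs infinitely often \cite{N1,GJLR}. The set $\Phi_\Q(d)$ is also known when $d$ is prime or has no prime factor below $11$ \cite{GJ,GJN1}, and Gu\v zvi\'c \cite{Gu2} treated the products of two primes other than $4$ and $6$.

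Degree $6$ was first studied by Daniels and Gonz\'alez-Jim\'enez \cite[Theorem 1]{DGJ}. They found $\Phi_\Q^\infty(6)$, and all members of $\Phi_\Q(6)$ that occur infinitely often among arbitrary elliptic curves over sextic fields. The set $\Phi_\Q(6)$ was completed by Gu\v zvi\'c \cite{Gu1} and Ad\v zaga and Gu\v zvi\'c \cite{AG}, and Najman \cite{N2} has since classified the torsion of all elliptic curves over sextic fields. For larger degrees, Gonz\'alez-Jim\'enez and Najman \cite{GJN2} give conjectural lists for $d\le23$. Terao \cite{Te} determines the degrees of non-CM points with rational $j$-invariant on $X_1(n)$, unconditionally for the degrees that occur infinitely often, and under a conjecture of Zywina for the others.

We answer the Question whenever $8\nmid d$. Infinitely many groups are involved, and the following relation organizes them.
\begin{itemize}
\item Write $H_0\preceq H$ if $H_0$ is isomorphic to a subgroup of odd index in $H$ that contains every element of prime order. For example, $(6,12)\preceq H$ means that $H=(2\cdot3^a,4\cdot3^b)$ with $1\le a\le b$.
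\item An entry of Table \ref{T1} or Table \ref{T2} is a group together with a positive integer $\delta$. In Table \ref{T1}, $\delta$ is printed as a subscript.
\end{itemize}

\begin{theorem}\label{main1}
Let $d$ be a positive integer not divisible by $8$. A group $H$ belongs to $\Phi_\Q(d)$ if and only if at least one of the following holds.
\begin{enumerate}[\rm(i)]
\item Table \ref{T1} has an entry $(H_0,\delta)$ such that $H_0\preceq H$ and $\delta\cdot[H:H_0]^2$ divides $d$.
\item Table \ref{T2} has an entry $(H,\delta)$ such that $\delta$ divides $d$.
\end{enumerate}
Condition {\rm(i)} describes exactly the groups attained by curves without complex multiplication.
\end{theorem}

\begin{theorem}\label{main2}
Let $d$ be a positive integer not divisible by $8$. A group $H$ belongs to $\Phi_\Q^\infty(d)$ if and only if condition {\rm(i)} holds with an entry from rows {\rm A0--A12}.
\end{theorem}

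\begin{table}[ht]
\small
\begin{tabular}{|l|p{8.2cm}|p{5.2cm}|}
\hline
Row & Entries & Curves realizing them\\
\hline
A0 & $(1)_1$, $(2)_1$, $(3)_1$, $(4)_1$, $(5)_1$, $(6)_1$, $(8)_1$, $(2,2)_1$, $(2,4)_1$, $(2,8)_1$, $(16)_2$, $(3,3)_2$, $(4,4)_2$, $(2,16)_4$, $(4,8)_4$ & see \cite{Ma,N1,GJLR}\\
A1 & $(9)_1$, $(3,9)_6$ & $E(\Q)_{\tors}=(9)$\\
A2 & $(12)_1$, $(2,12)_2$, $(24)_4$, $(3,12)_6$, $(6,12)_{12}$ & $E(\Q)_{\tors}=(12)$\\
A3 & $(2,6)_1$, $(6,6)_6$ & $E(\Q)_{\tors}=(2,6)$\\
A4 & $(18)_3$, $(2,18)_6$, $(36)_{12}$ & $18$-isogeny, character of order $3$\\
A5 & $(3,6)_2$, $(6,6)_4$ & $E[3]=\Z/3\Z\times\mu_3$, $E(\Q)[2]\ne0$\\
A6 & $(10)_1$, $(2,10)_2$, $(20)_4$, $(5,10)_{20}$ & $E(\Q)_{\tors}=(10)$\\
A7 & $(25)_5$, $(50)_{15}$, $(2,50)_{30}$, $(100)_{60}$ & $25$-isogeny, character of order $5$\\
A8 & $(5,5)_4$, $(5,10)_{12}$ & $E[5]=\Z/5\Z\times\mu_5$\\
A9 & $(7)_1$, $(14)_3$, $(28)_{12}$, $(7,7)_{42}$, $(7,14)_{126}$ & $E(\Q)_{\tors}=(7)$, $\Delta\not\sim\pm1,-7$\\
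A10 & $(2,14)_3$, $(2,28)_{12}$, $(14,14)_{126}$ & torsion $(2,14)$ over a cubic field\\
A11 & $(13)_3$, $(26)_9$, $(2,26)_{18}$, $(52)_{36}$, $(13,13)_{468}$, $(13,26)_{1404}$ & $13$-isogeny, character of order $3$\\
A12 & $(13)_4$, $(26)_{12}$ & $13$-isogeny, character of order $4$\\
\hline
B1 & $(4,12)_6$, $(12,12)_{36}$ & \texttt{162d1}\\
B2 & $(6,18)_{18}$ & $j=1792$, $E(\Q)[3]\ne0$\\
B3 & $(28)_9$, $(4,28)_{18}$, $(56)_{36}$, $(7,28)_{378}$, $(28,28)_{756}$ & \texttt{338b1}\\
B4 & $(7,7)_{18}$, $(7,14)_{54}$, $(14,14)_{108}$ & \texttt{2450ba1}\\
B5 & $(11)_5$, $(22)_{15}$, $(2,22)_{30}$, $(44)_{60}$, $(11,11)_{110}$, $(11,22)_{330}$, $(22,22)_{660}$ & $j=-11^2$, character of order $5$\\
B6 & $(37)_{12}$, $(74)_{36}$ & $j=-7\cdot11^3$\\
B7 & $(15)_2$, $(30)_6$, $(2,30)_{12}$, $(3,15)_{12}$, $(3,30)_{36}$, $(5,15)_{20}$, $(5,30)_{60}$ & \texttt{50b1}\\
B8 & $(21)_3$, $(42)_9$, $(2,42)_{18}$, $(84)_{36}$, $(3,21)_{18}$, $(3,42)_{54}$, $(6,42)_{108}$, $(7,21)_{126}$, $(7,42)_{378}$, $(14,42)_{756}$, $(21,21)_{756}$, $(21,42)_{2268}$, $(9,63)_{486}$, $(9,126)_{1458}$, $(18,126)_{2916}$, $(63,63)_{20412}$, $(63,126)_{61236}$ & \texttt{162b1}\\
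\hline
\end{tabular}
\medskip
\caption{Curves without complex multiplication.}\label{T1}
\end{table}

Table \ref{T2} is indexed by discriminants $D$ and has the following parameters. Let $\ell$ be the prime that ramifies in $\Q(\sqrt D)$. The integer $q$ is either $1$ or a power of a prime $p\equiv3\pmod4$ that splits in $\Q(\sqrt D)$. For integers $0\le a\le b\le a+v_\ell(D)$ we put
\[
B=(\ell^a,\ell^b),\qquad e=\varphi(\ell^{a+b})/2\ \text{ if }b>0,\qquad e=1\ \text{ if }b=0 .
\]

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|}
\hline
$D$ & $H$ & $\delta$ & Type\\
\hline
$-11,-19,-27,-43,-67,-163$ & $B\times(q)$ & $2e\varphi(q)$ & I\\
 & $(2,2)\times B\times(q)$ & $6e\varphi(q)$ & I\\
 & $(\ell^bq)$ & $e\varphi(q)^2$ & II\\
 & $(2\ell^bq)$ & $3e\varphi(q)^2$ & II\\
 & $(4\ell^b)$ & $12e$ & II\\
\hline
$-12,-28$ & $(2)\times B\times(q)$ & $2e\varphi(q)$ & I\\
 & $(4)\times B$ & $4e$ & I\\
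 & $(2\ell^bq)$ & $e\varphi(q)^2$ & II\\
\hline
$-7$ & $(2,2)\times B\times(q)$ & $2e\varphi(q)$ & I\\
 & $(2,4)\times B$ & $4e$ & I\\
\hline
$-3$ & $(2,2)\times B\times(q)$ & $2e\varphi(q)$ & I\\
 & $B\times(q)$ with $a\ge1$ & $2e\varphi(q)/3$ & I\\
\hline
$-8$ & $(2q)$ & $2\varphi(q)$ & I\\
\hline
\end{tabular}
\medskip
\caption{Curves with complex multiplication. The last column is used only in the proof.}\label{T2}
\end{table}

For $d=6$ the two theorems return the sets found in \cite{DGJ,Gu1,AG}. The smallest degree that they cover and the papers above do not is $12$.

\begin{corollary}\label{cor12}
The set $\Phi_\Q(12)$ consists of the $50$ groups
\begin{align*}
&\{(n)\mid n=1,\dots,10,12,\dots,16,18,20,21,24,26,28,30,36,37,42\}\\
&\cup\{(2,2n)\mid n=1,\dots,9,14,15,21\}\cup\{(3,3n)\mid n=1,\dots,5,7\}\\
&\cup\{(4,4),(4,8),(4,12),(5,5),(5,10),(6,6),(6,12)\}.
\end{align*}
All of them lie in $\Phi^\infty_\Q(12)$ except $(15)$, $(21)$, $(30)$, $(37)$, $(42)$, $(2,30)$, $(2,42)$, $(3,15)$, $(3,21)$ and $(4,12)$.
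\end{corollary}

We do not classify the degrees divisible by $8$. Section \ref{last} shows that doing so would decide infinitely many cases of Serre's uniformity question.

\begin{remark}
The use of $\ell$-adic index bounds to control $\ell$-power torsion follows \cite{GJN2,CN}, and the treatment of complex multiplication (CM) is in the spirit of Bourdon and Clark \cite{BC}. For non-CM curves, Lemma \ref{two} could be extracted from the classification of Rouse and Zureick-Brown \cite{RZB}. The main work is to control the interaction between different primes, above all between $E[2]$ and $E[3^\infty]$. No computer calculation is needed beyond those in the cited papers and in Cremona's tables \cite{Cr}.
\end{remark}

\subsubsection*{Notation}
Curves carry their Cremona labels. For $x,y\in\Q^\times$ we write $x\sim y$ if $xy$ is a square. The discriminant $\Delta$ of $E$ satisfies $\Delta\sim j-1728$ if $j\ne1728$, and its class is unchanged by quadratic twists and by isogenies of odd degree. The symbol $P_n$ denotes a point of order $n$, and $G_k$ is the absolute Galois group of $k$. We fix a primitive cube root of unity $\omega$ and put $\lambda=\omega-\omega^2=\sqrt{-3}$ and $F=\Q(\omega)$. The $p$-primary part of a finite abelian group $T$ is $T_p$.

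\section{Background Information}

Let $G_E(n)\subseteq\GL_2(\Z/n\Z)$ be the image of $G_\Q$ acting on $E[n]$. An $n$-isogeny is always cyclic, and its character is the one by which Galois acts on its kernel. If $E$ has a rational $\ell$-isogeny, then $E[\ell]$ has two \emph{isogeny characters}, those of the isogeny and of its dual. Their product is the cyclotomic character $\chi_\ell$.

For $E$ without CM and $\ell$ an odd prime, let $\iota_\ell(k)$ be the $\ell$-part of the index in $\GL_2(\Z_\ell)$ of the $\ell$-adic image of $G_k$, and put $\iota_\ell=\iota_\ell(\Q)$. This number is invariant under isogenies and quadratic twists.

We say that $E$ is \emph{of type $X_{20}$} if $E(\Q)[2]=0$ and the kernel of $G_E(4)\to G_E(2)$ lies in $\{\pm1\}$. This property is invariant under quadratic twists and odd isogenies. For such a curve the determinant modulo $4$ factors through $G_E(2)$, so $G_E(2)\cong S_3$ and $\Delta\sim-1$. Every element of $G_E(4)$ of determinant $-1$ is, up to sign, conjugate to complex conjugation. Hence $4\mid a_p$ for all good primes $p\equiv3\pmod4$. A real point of order $4$ has degree $3$ or $6$, so a non-CM curve of this type lies on the curve $X_{20}$ of \cite{RZB}, by \cite[Proposition 6(b)]{DGJ}.

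\subsection{Isogenies and Images of Galois Representations}
We collect the known results that we use. The labels \texttt{3Ns} and \texttt{7Ns} denote the full normalizers of split Cartan subgroups modulo $3$ and $7$. Put $j_7=3^3\cdot5\cdot7^5/2^7$.

\begin{theorem}\label{known}
Let $E/\Q$ be an elliptic curve without CM.
\begin{enumerate}[\rm(a)]
\item \cite{Ma,Ke} If $E$ has a rational $n$-isogeny, then $n\le18$ and $n\ne14$, or $n\in\{21,25,37\}$. For $n=11,15,21,37$, the curve is isogenous to one with $j=-11^2,\,-25/2,\,3375/2,\,-7\cdot11^3$ respectively. In these cases $\Delta\sim-1,-2,-2,-5$.
\item \cite[Theorem 1]{Vu} The only further degrees of cyclic isogenies of $E$ over quadratic fields are $20,24,32,36$.
\item \cite[Theorem 5.7, Tables 1 and 2]{GJN1}, \cite{Zy} Suppose that $E$ has a point of odd prime order $\ell$ whose degree is not divisible by $8$. Then $E$ has a rational $\ell$-isogeny and $\ell\in\{3,5,7,11,13,37\}$, or $G_E(\ell)$ is \texttt{3Ns} or \texttt{7Ns}, or $\ell=7$ and $j=j_7$. In the case \texttt{3Ns}, $j$ is a cube. If $j=j_7$, then $\Delta\sim2$ and $E$ is a twist of \texttt{2450ba1}, which has no rational isogeny and has mod $7$ image of order $18$.
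\item (Same sources.) The $\ell$-isogeny characters have order $5$ or $10$ for $\ell=11$; order $3$, $4$, $6$ or $12$ for $\ell=13$; and order $12$ or $36$ for $\ell=37$. In these three cases $|{\pm G_E(11)}|=220$, $|G_E(13)|\in\{468,624,936,1872\}$ and $|G_E(37)|=15984$.
\item \cite{Gr,GRSS} Let $E$ have a rational $\ell$-isogeny. If $\ell\ge7$, then $\iota_\ell=1$. If $\ell=5$, then $\iota_5=5$ when $E$ is isogenous to a curve with a rational $25$-isogeny, and $\iota_5=1$ otherwise.
\item \cite{RSZB,FL,APZB} If $G_E(7)$ is \texttt{7Ns} or $j=j_7$, then the $7$-adic image contains $1+7M_2(\Z_7)$.
\item \cite[proof of Proposition 6(j),(s)]{DGJ} Let $E$ be of type $X_{20}$. If $E$ has a rational $3$-isogeny, then it is isogenous to a curve with $j=-35937/4$. If $E$ has a rational $7$-isogeny, then it is isogenous to a twist of \texttt{338b1}, and both isogeny characters have order divisible by $3$.
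\item \cite[Theorem 1]{GJLR} If $E$ has a point of order $15$ over a field of degree dividing $4$, then $E$ has a rational $15$-isogeny.
\item \cite[Theorem 1 and Table 1]{MR} If $E$ gives a rational point on a modular curve of level dividing $21$ that maps onto an elliptic curve over $\Q$ of rank $0$, then $j=j_7$ or $E$ has a rational $21$-isogeny.
\item \cite{CDKN} The curve $E$ has no point of order $18$ over $\Q(\zeta_9)^+$.
\end{enumerate}
\end{theorem}

We also use that $J_1(2,26)(\Q)$ and $J_1(6,18)(F)$ are finite \cite[Theorem 4.1]{DS}, and the following data from \cite{DGJ}.
\begin{itemize}
\item \texttt{50b1} has a rational $P_5$, and a $P_3$ over $\Q(\sqrt5)$.
\item \texttt{162b1} has a rational $P_3$, and a $P_7$ over $\Q(\zeta_9)^+$.
\item \texttt{162d1} and \texttt{338b1} have $[\Q(E[4]):\Q]=6$. The first has a rational $P_3$, and the second has a $7$-isogeny whose character has order $3$.
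\end{itemize}

\subsection{The $3$-adic Images}\label{3adic}
The $3$-adic image $G$ of a non-CM curve is classified in \cite{SZ,RSZB,BBHJM}; see \cite[Corollary 2.1 and Table 2]{AG}. If $G_E(3)$ is \texttt{3Ns}, then $G$ has index $6$ or $18$. If $E$ has a rational $3$-isogeny, then
\[
j=\frac{(h+27)(h+3)^3}{h},\qquad j-1728=\frac{(h^2+18h-27)^2}{h},\qquad\text{so that }\Delta\sim h,
\]
for some $h\in\Q^\times$. In this case $\iota_3\in\{1,3,9\}$, and there are two possibilities when $\iota_3>1$.

\smallskip
(B) The curve is isogenous to one with a rational $9$-isogeny, for which $h=(t+3)^3-27$ with $t\in\Q$. If $\iota_3=9$, then for the latter curve either $t$ is a cube (the group 27A), or $G\cap\SL_2(\Z_3)$ acts on the kernel of the $9$-isogeny by $\pm1$ (the three groups 9I).

\smallskip
(C) We have $h=t^3$ with $t\in\Q$, and $E$ has only one rational $3$-isogeny. If $\iota_3=3$, then $\pm G$ is the group 9C, which has level $9$. If $\iota_3=9$, then $\pm G$ is one of three groups 9J, and $t$ is the value at some $u\in\mathbb P^1(\Q)$ of one of the functions
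\[
t_1=\frac{u^3-3u+1}{u^2-u},\qquad t_2=\frac{-18(u^2-1)}{u^3-3u^2-9u+3},\qquad t_3=3\,\frac{u^3+3u^2-9u-3}{u^3-3u^2-9u+3}.
\]
Let $J\subseteq\GL_2(\Z/9\Z)$ be the group belonging to $t_1$. The kernel of $J\to\GL_2(\F_3)$ has order $9$ and fixes a vector of order $9$ \cite[proof of Proposition 3.3]{AG}. It is therefore the full pointwise stabilizer of a subgroup $(3,9)$.

\smallskip
The values $j=-35937/4,\,-25/2,\,3375/2$ have $h=-36,-2,-18$. For these, none of $h$, $h+27$ and $729/h+27$ is a cube; here $729/h$ is the parameter of the dual isogeny. So neither (B) nor (C) holds, and $\iota_3=1$ for these three $j$-invariants.

\subsection{Curves with Complex Multiplication}\label{cmback}
Let $E/\Q$ have CM by the order $\OO$ of discriminant $D\ne-4,-16$ in $L=\Q(\sqrt{-\ell})$. Then $E(\overline\Q)_{\tors}\cong L/\OO$ is the Pontryagin dual of $\widehat\OO$. Thus every finite $\OO$-submodule is $E[\fa]$ for a unique ideal $\fa$, and $E[\fa]\cong\OO/\fa$ as groups.

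Since $\OO$ has class number one, $\Gal(L^{\rm ab}/L)=\widehat\OO^\times/\OO^\times$. By the main theorem of complex multiplication, $G_L$ acts through a subgroup $U$ with $\widehat\OO^\times=U\times\OO^\times$. Let $\eta\colon\widehat\OO^\times\to\OO^\times$ be the projection, and let $U_\fa$ be the group of units congruent to $1$ modulo $\fa$. Then
\begin{equation}\label{cmdeg}
[L(E[\fa]):L]=\phi(\fa)/w(\fa),\qquad\text{where }\phi(\fa)=|(\OO/\fa)^\times|,\quad w(\fa)=[\OO^\times:\eta(U_\fa)].
\end{equation}
As $E$ is defined over $\Q$, we have $\eta(\bar x)=\overline{\eta(x)}$. This has two consequences.

First, $\eta(U_\fa)=\eta(U_{\bar\fa})$. So \emph{$w(\fa)=1$ if $\fa$ and $\bar\fa$ are coprime.}

Second, let $\tau\in\widehat\OO^\times$ be $-1$ at $\ell$ and $1$ elsewhere. Then $-\tau=x/\bar x$, where $x$ is $1$ at $\ell$ and $\sqrt{-\ell}$ elsewhere. Hence $\eta(\tau)=-\eta(x)^2$ has even order. So \emph{$w(\fa)$ is odd if $\tau\in U_\fa$}, and in particular if $\fa$ is prime to $\ell$.

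\section{Proof of the Auxiliary Results}

Throughout this section $E$ is defined over $\Q$, the field $K$ has degree $d$ with $8\nmid d$, and $T=E(K)_{\tors}$. Let $M$ be the intersection of $K$ with the maximal pro-$2$ extension of $\Q$. Then
\[
[M:\Q]\in\{1,2,4\}.
\]
We call $M$ \emph{dihedral of type $m$} if it is a non-Galois quartic field whose Galois closure is cyclic over $\Q(\sqrt{-m})$. Such a field determines $\Q(\sqrt{-m})$ and does not contain it.

For an odd prime $\ell$ dividing $|T|$, put
\[
g_\ell(T)=|T_\ell|^2/\ell^2\ \text{ if $T_\ell$ is cyclic},\qquad g_\ell(T)=|T_\ell|^2/\ell^3\ \text{ otherwise}.
\]
This is the $\ell$-part of the number of embeddings $T_\ell\hookrightarrow E[\ell^\infty]$. The group $\GL_2(\Z_\ell)$ permutes these embeddings transitively.

\subsection{One Prime at a Time}

\begin{lemma}\label{odd}
Let $E$ be without CM, and let $\ell$ be an odd prime dividing $|T|$.
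\begin{enumerate}[\rm(a)]
\item For every subfield $k\subseteq K$, the number $g_\ell(T)$ divides $\iota_\ell(k)[K:k]$.
\item If $G_E(\ell)$ is \texttt{3Ns} or \texttt{7Ns}, then $M$ is dihedral of type $\ell$, and $T_\ell$ is cyclic.
\item If $E$ has no rational $\ell$-isogeny, then $[T_\ell:T[\ell]]^2$ divides $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image of $G_K$ lies in the pointwise stabilizer of $T_\ell$, whose index has $\ell$-part $g_\ell(T)$.

(b) Applying the Legendre symbol to each entry maps $G_E(\ell)$ onto the dihedral group of signed permutation matrices. The stabilizer of any nonzero vector maps onto a group generated by a reflection. Since $\ell\equiv3\pmod4$, the rotations come from the elements of square determinant. So $K$ contains a dihedral quartic field of type $\ell$, and this field must be $M$. As $\sqrt{-\ell}\notin K$, the group $T_\ell$ is cyclic.

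(c) For $\ell=7$ use Theorem \ref{known}(f). The group $1+7M_2(\Z_7)$ is transitive on the $[T_7:T[7]]^2$ embeddings of $T_7$ that are the identity on $T[7]$.

For $\ell=3$, the space $V=\{A\in M_2(\F_3)\mid1+3A\in G_E(9)\}$ has dimension at least $3$ by \S\ref{3adic}. Suppose that $Vv\ne\F_3^2$ for some $v\ne0$. Then the annihilator of $V$ under the trace pairing is spanned by a matrix of rank one, whose image is a $G_E(3)$-stable line. This is impossible. Taking cubes gives the same transitivity at each higher level, so $[\Q(P):\Q(3P)]=9$ for every point $P$ of order $3^b\ge9$.
\end{proof}

If $E(\Q)[2]\ne0$, then the $2$-adic image is a pro-$2$ group, and so $T_2\subseteq E(M)$. The next lemma treats the other case.

\begin{lemma}\label{two}
Suppose that $E(\Q)[2]=0$ and $T_2\ne0$. Then $3\mid d$. If $T$ has a point of order $4$, then the following hold.
\begin{enumerate}[\rm(a)]
\item Let $E$ not be of type $X_{20}$. Then $12\mid d$, the field $K$ has a real place, and $M$ is either $\Q$ or dihedral of type $1$ with quadratic subfield $\Q(\sqrt{-\Delta})$. If $\Delta\not\sim1$, then $T_2=(4)$. If $\Delta\sim1$, then $T_2=(2,4)$ and $M=\Q$.
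\item Let $E$ be of type $X_{20}$. Then $T_2$ is $(4)$, $(4,4)$ or $(8)$. In the last case $12\mid d$ and $K$ has a real place.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is clear. Let $G$ be the $2$-adic image and put $V_k=\{A\bmod2\mid1+2^kA\in G\}$. Identify $E[2]$ with $\F_4$, so that $M_2(\F_2)=\F_4\oplus\F_4\sigma$, where $\sigma$ is the Frobenius. An element of order $3$ acts by conjugation trivially on $\F_4$ and irreducibly on $\F_4\sigma$. Hence $V_k$ is the sum of $V_k\cap\F_4$ and either $0$ or $\F_4\sigma$.

If $V_k$ contains $\F_4$ or $\F_4\sigma$, then $V_kv=E[2]$ for all $v\ne0$. In that case the four halves of any point of order $2^k$ are conjugate over $\Q(E[2^k])$. Squaring shows that $A+A^2\in V_2$ for $A\in V_1$, and that $V_2\subseteq V_3$. If complex conjugation $c$ is trivial on $E[2]$, then it gives a nonzero singular element of $V_1$, which forces $V_1\supseteq\F_4\sigma$. This applies in particular when $\Delta\sim1$.

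(a) If $\Delta\not\sim1$, then $V_1$ is stable under conjugation by $\sigma$ and is not contained in $\F_2$. So in all cases $V_1\supseteq\F_4\sigma$ or $V_1=\F_4$. Hence $G$ is transitive on the $12$ points of order $4$, and one of these is real. For $P_4\in T$ the degree $[K:\Q(P_4)]$ is odd. So $K$ has a real place, $M\subseteq\Q(P_4)$, and $E[4]\not\subseteq T$.

Taking $A=\sigma$ or $A\in\F_4\setminus\F_2$ gives $1\in V_2$. Thus the degree of any point of order $8$ is divisible by $24$. Also $[\Q(E[2],P_4):\Q]=4|G_E(2)|$, which is $24$ unless $\Delta\sim1$. This determines $T_2$.

If $V_1\supseteq\F_4\sigma$, then the subgroup of $G_E(4)$ generated by the elements of order $3$ contains $1+2\F_4\sigma$. It is therefore transitive on the points of order $4$, and $M=\Q$.

If $V_1=\F_4$, then $\Delta<0$ and $G_E(4)=(\Z/3\Z\times V_1)\rtimes\langle c\rangle$, with point stabilizers conjugate to $\langle c\rangle$. The quotient $V_1\rtimes\langle c\rangle$ is dihedral. Its elements of order $4$ are the $(1+2A)c$ with $A\in\F_4\setminus\F_2$, and they have determinant $1$. So $M$ is dihedral of type $1$. Its quadratic subfield is the real quadratic subfield of $\Q(i,\sqrt\Delta)$.

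(b) The group $G_{\Q(E[2])}$ acts on $E[4]$ by $\pm1$. So $(2,4)\subseteq T$ implies $(4,4)\subseteq T$, and $\Q(E[2])$ contains the $x$-coordinates of $E[4]$.

To study $x$-coordinates we may replace $G$ by $\pm G$. Choose $\gamma\in G$ with determinant $5$ modulo $8$. Then $\pm\gamma^3=1+4A$ with $\tr A$ odd. So $V_2$ meets $\F_4\setminus\F_2$, and hence $\F_4\subseteq V_2\subseteq V_3$. It follows that $[\Q(E[2],x(P_8)):\Q]=24$ and that $16$ divides $[\Q(x(P_{16})):\Q]$. This excludes $(2,8)$ and $(16)$.

Finally, let $T_2=\langle P_8\rangle$ and $P_4=2P_8$. Then $\Q(x(P_4))$ is cubic and $\Q(x(P_8))$ has degree $12$. At the real place of the cubic field, $P_4$ is a real point of $E$ or of its twist by $-1$. Both real loci are connected because $\Delta<0$, so some half of $P_4$ has real $x$-coordinate. The four $x$-coordinates are conjugate over the cubic field. Thus $\Q(x(P_8))$ has a real place, and so does its odd degree extension $K$.
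\end{proof}

\subsection{The $2$-division Field}

\begin{lemma}\label{disc}
Let $E/\Q$ be without CM.
\begin{enumerate}[\rm(a)]
\item If $E$ has a rational $\ell$-isogeny with $\ell=5$ or $13$, then $\Delta\not\sim1,-1,\ell$.
\item If $E$ is isogenous to a curve with a rational $9$-isogeny, then $\Delta\not\sim1,-1,-3$. If $j$ is a cube, then $\Delta\not\sim-1$.
\item If a $13$-isogeny character $\psi$ of $E$ has order $4$, then $\sqrt\Delta$ does not lie in the field $\Q(\psi)$ cut out by $\psi$.
\item If $E$ has a rational $7$-isogeny, then $\Q(E[2])\ne\Q(\zeta_7)^+$.
\item No elliptic curve over $F$ has a $24$-isogeny over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the usual coordinate $h$ on $X_0(5)$, respectively $X_0(13)$, we have
\[
j-1728\sim h(h^2+22h+125),\qquad\text{respectively}\qquad j-1728\sim h(h^2+6h+13).
\]
Setting these cubics equal to $y^2$, $-y^2$ and $\ell y^2$ gives elliptic curves of conductors $20,80,100$ and $52,208,676$. Each has Mordell--Weil group $(2)$ \cite{Cr}, and the two points are cusps.

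(b) In both cases $\Delta\sim s^3-27$, with $s=t+3$ in the first and $j=(4s)^3$ in the second. The curves $cy^2=s^3-27$ with $c=1,-1,-3$ are $y^2=x^3-27$, $y^2=x^3+27$ and $y^2=x^3+1$. Their Mordell--Weil groups are $(2)$, $(2)$ and $(6)$. The only affine points with $y\ne0$ have $c=-3$ and $s=0,-6$. They give the CM values $j=0$ and $j=-12288000$.

(c) After an isogeny, $\psi$ is the character of the kernel. The quotient of $X_1(13)$ by the diamond operator $\langle5\rangle$ is a line with coordinate $t$, where $h=(t^3-4t^2+t+1)/(t^2-t)$. Over this line $X_1(13)$ is given by
\[
y^2=t^6-2t^5+t^4-2t^3+6t^2-4t+1=(t^2-t)^2(h^2+6h+13).
\]
Since $\psi^4=1$, the curve $E$ gives a rational value of $t$, and $\Q(\psi^2)=\Q(\sqrt{h^2+6h+13})$. If $\sqrt\Delta\in\Q(\psi)$, then (a) implies $h\sim1$. We obtain a rational point on
\[
Y\colon z^2=t(t-1)(t^3-4t^2+t+1).
\]
The function field of $X_1(2,26)$ contains $y$ and $\sqrt{j-1728}$. So $X_1(2,26)$ covers $Y$, and the Jacobian of $Y$ has rank $0$. Hence $Y(\Q)$ injects into $Y(\F_3)$, which has three points. Therefore $t\in\{0,1,\infty\}$, and these are cusps.

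(d) Twist $E$ so that the character of the isogeny has order dividing $3$. Then $E$ has a point of order $7$ over an unramified extension of $\Q_2$, so it is semistable at $2$. In the multiplicative and ordinary cases $E(\Q_2)[2]\ne0$. In the supersingular case $\Q(E[2])$ is ramified at $2$. But $2$ is inert in $\Q(\zeta_7)^+$.

(e) The elliptic curve $X_0(24)$ and its twist by $-3$, of conductor $72$, have rank $0$. So $X_0(24)(F)$ injects into $X_0(24)(\F_7)$. The latter has $8$ points, and $X_0(24)$ has $8$ rational cusps.
\end{proof}

We need three classical facts about cubic equations. The equation $X^3+Y^3=\varepsilon Z^3$, with $\varepsilon$ a unit, has no solution in $F^\times$ \cite[Proposition 17.8.1]{IR}. The equation $X^3+Y^3=3Z^3$ has none in $\Q^\times$ \cite[Theorem 232]{HW}. For the third we recall the descent.

\begin{lemma}\label{euler}
Let $A,B,C\in\Z[\omega]$ be nonzero, with $A+B+C=0$. If $ABC$ is twice a unit times a cube, then two of $A,B,C$ are equal.
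\end{lemma}

\begin{proof}
Take a counterexample with $|ABC|$ minimal. Then $A,B,C$ are pairwise coprime, and we may assume $2\mid C$. Write $A=\varepsilon X^3$ and $B=\varepsilon'Y^3$ with $\varepsilon,\varepsilon'\in\mu_3$. Reduction modulo $2$ gives $\varepsilon=\varepsilon'$. If $X$ and $Y$ are both units, then $A=B$. Otherwise consider $X+Y$, $\omega X+\omega^2Y$ and $\omega^2X+\omega Y$. Their sum is $0$ and their product is $-C/\varepsilon$, so by minimality two of them are equal. This forces $X^3=Y^3$, that is, $A=B$.
\end{proof}

\begin{proposition}\label{three}
Let $E/\Q$ be without CM and with a rational $3$-isogeny, and let $G$ be its $3$-adic image.
\begin{enumerate}[\rm(a)]
\item If $E(\Q)[2]\ne0$, then either $\iota_3=1$, or $\iota_3=3$ and $E$ is isogenous to a curve with a rational $9$-isogeny.
\item If $\Delta\sim1$ or $-3$, then either $\iota_3=1$ or $\pm G$ is the group {\rm9C}.
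\end{enumerate}
Suppose now that $E(\Q)[2]=0$, and put $k=\Q(P_2)$ and $\Omega=\Q^{\rm ab}(E[3^\infty])$.
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{2}
\item If $\Delta\not\sim1,-3$, then $E(\Omega)[2]=0$ and $\iota_3(k)=\iota_3$. In all cases $\iota_3(k)\le9$.
\item If $\Delta\not\sim1,-3$ and $\iota_3=1$, then the image of $G_{k\Q^{\rm ab}}$ contains the Sylow pro-$3$ subgroup of $\SL_2(\Z_3)$ that fixes the kernel of the isogeny.
\item If $\Delta\sim1$, then the image of $G_k$ contains $1+9M_2(\Z_3)$.
\item If $\Delta\sim1$ or $-3$, then $\iota_3(k)\le3$, apart from finitely many $j$-invariants.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The fiber product of $X_0(2)$ with the curve $h=t^3$ has genus $2$, and its rational points are cusps or CM points \cite[proof of Proposition 3.3]{AG}. This excludes case (C) of \S\ref{3adic}. It remains to exclude $\iota_3=9$ for a curve with a rational $18$-isogeny.

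For the groups 9I, the square of the character of the $9$-isogeny factors through the determinant. A quadratic twist then has a point of order $18$ over $\Q(\zeta_9)^+$, contrary to Theorem \ref{known}(j).

For the group 27A, recall that $X_0(6)\to X_0(3)$ is given by $h=u(u+9)^2/(u+8)$, so that $h+27=(u+6)^3/(u+8)$. Hence $u+8=w^3$ and $t=(w+1)^2(w-2)/w$ for some $w\in\Q$. Write $w=a/b$ in lowest terms. Then $(a+b)^2(a-2b)/(ab^2)$ is a nonzero cube. The four factors are pairwise coprime, except that $\gcd(a,a-2b)$ divides $2$ and $\gcd(a+b,a-2b)$ divides $3$. Comparing valuations gives nonzero integers $x,y,z,v$ with
\[
b=z^3,\qquad a=2^ix^3,\qquad a+b=3^my^3,\qquad a-2b=2^i3^mv^3,\qquad i,m\in\{0,1\}.
\]
If $i=0$ then $x^3+z^3=3^my^3$, and if $i=1$ then $x^3-z^3=3^mv^3$. Both are impossible.

\smallskip
(b) Lemma \ref{disc}(b) excludes case (B). In case (C) we have $t\sim\Delta$, so $t$ is a square in $F$. We must exclude $t=t_1,t_2,t_3$.

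We have $9/t_2(u)=t_1((1-u)/2)$. So each of the first two cases gives an $F$-point, with rational $u\ne0,1,\infty$, on
\[
C\colon y^2=u(u-1)(u^3-3u+1).
\]
The group $J$ contains the pointwise stabilizer of a subgroup $(3,9)$. Hence the function field of $X_1(6,18)$ over $F$ contains $u$ as well as $\sqrt{j-1728}$, and $X_1(6,18)$ covers $C$. So the Jacobian of $C$ has rank $0$ over $F$, and $C(F)$ injects into $C(\F_7)$. The latter has $7$ points, lying above $u=0,1,3,5,\infty$. There are already $7$ points of $C(F)$ above $u=0,1,\infty,-\omega,-\omega^2$. This excludes $t_1$ and $t_2$.

Let $t=t_3(u)$. If $v_3(u)\le0$, then $t/3\equiv1\pmod3$, so $t\not\sim1,-3$. Otherwise $t/3\equiv-1\pmod3$. Then $t=-3x^2/y^2$, with coprime integers $x\equiv y\not\equiv0\pmod3$. A direct expansion gives
\[
\frac{(x-\omega^2y)(x+\omega^2y)}{(x-\omega y)(x+\omega y)}=\frac{t+3\omega}{t+3\omega^2}=\omega\Bigl(\frac{u-\lambda}{u+\lambda}\Bigr)^3 .
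\]
The four factors on the left are prime to $2$, and they are pairwise coprime except that $\lambda$ exactly divides $x-\omega y$ and $x-\omega^2y$. Hence each of
\[
P=(x-\omega y)/\lambda,\qquad Q=(x-\omega^2y)/\lambda,\qquad R=x+\omega y
\]
is a unit times a cube. They satisfy $R-P-2\omega Q=0$, so $R=-P$ by Lemma \ref{euler}. This gives $x=y$, hence $t=-3$ and $j=0$, a contradiction.

\smallskip
(c) The $3$-adic image of $G_F$ lies in the product of $\{\pm1\}$ and a pro-$3$ group. So $\Gal(\Omega/F)$ is pronilpotent. If $\Delta\not\sim1,-3$, then $\Gal(F(E[2])/F)\cong S_3$, and therefore $E(\Omega)[2]=0$. Then $k$ is linearly disjoint from $\Omega$, and $\iota_3(k)=\iota_3\le9$. In the remaining cases $\iota_3(k)\le3\iota_3\le9$ by (b).

\smallskip
(d) Choose a basis that diagonalizes complex conjugation $c$ and whose first vector reduces into the kernel of the isogeny. The Sylow subgroup in question is topologically generated by $\sm1101$ and $\sm1031$. Both lie in $G$, and conjugation by $c$ inverts them. So they lie in the closed commutator subgroup of $G$, which is the image of $G_{\Q^{\rm ab}}$. By (c), adjoining $k$ does not change this image.

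\smallskip
(e) By (b), $G$ contains $1+9M_2(\Z_3)$, and $\pm G_E(3)$ is the full Borel subgroup. We may assume that $k$ is cut out by a character $\theta\colon G\to\Z/3\Z$, since otherwise $G_k$ has image $G$. The linear form $A\mapsto\theta(1+9A)$ on $M_2(\F_3)$ is invariant under the Borel subgroup, so it is a multiple of the trace. Since $\zeta_9\notin\Q(E[3])$, some $\gamma\in G$ has $\gamma\equiv1\pmod3$ and $\det\gamma\not\equiv1\pmod9$. Then $\gamma^3=1+9A$ with $\tr A\not\equiv0\pmod 3$, while $\theta(\gamma^3)=0$. So the form is zero.

\smallskip
(f) Suppose that $\iota_3(k)=9$. By (b), $\pm G$ is the group 9C and $k\subseteq\Q(E[3^\infty])$. Write $t=-3s^2$ with $s\in F$, so that $h=-27s^6$. The $2$-division field is the splitting field of $X^3-3c_4X-2c_6$, where $c_4=(h+27)(h+3)$ and $c_6=(h+27)(h^2+18h-27)$. We have
\[
c_6+\sqrt{c_6^2-c_4^3}=729(1-s^3)(1+s^3)^2(3s^3-1)^3 .
\]
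By Cardano's formula, $F(E[2])$ is generated over $F$ by a cube root of $(1-s^3)/(1+s^3)$.

Now view $t$ as a variable. The tower of modular curves of $3$-power level contains only finitely many cyclic cubic extensions $F(t,\sqrt[3]{f(t)})$ of $F(t)$. Since $\pm G$ is the whole group 9C, the field $F(E[2])$ is a specialization of one of them. Discard the zeros and poles of these finitely many $f$, and invert $f$ if necessary. Then $E$ gives an $F$-point on
\[
Z_f\colon z^3=f(-3s^2)\,\frac{1-s^3}{1+s^3}.
\]
For $\zeta\in\mu_3$, let $m_\zeta$ be the order of $f$ at $-3\zeta^2$. The right side has order $m_\zeta\pm1$ at $s=\pm\zeta$, so there are at least three branch points. If there are four or more, then $Z_f(F)$ is finite by Faltings' theorem.

If there are exactly three, then every $m_\zeta\equiv\pm1\pmod3$ and all other orders of $f$ are divisible by $3$. The orders sum to zero, so the $m_\zeta$ are congruent to one another. Thus $f=c(t^3+27)^{\pm1}$ up to cubes, with $c\in F^\times$. Up to cubes $t^3+27$ equals $j$, which is a cube in the tower. So $c$ is a cube in the constant field $\Q(\mu_{3^\infty})$, and we may take $c\in\mu_3$. Then $Z_f$ is a curve $X^3+Y^3=\varepsilon Z^3$, and again $Z_f(F)$ is finite.
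\end{proof}

\begin{remark}
Exceptions to (f) do exist. The curve $y^2=x^3-x^2-2x+1$, with $j=1792$, is one, and it accounts for row B2. Compare the exceptional $j$-invariants found by Zywina \cite{Zy2}.
\end{remark}

\subsection{Curves without Complex Multiplication}
We say that an entry $(H_0,\delta)$ of Table \ref{T1} \emph{covers} $(T,d)$ if $H_0\preceq T$ and $\delta[T:H_0]^2$ divides $d$.

\begin{proposition}\label{nonCM}
Let $E/\Q$ be without CM.
\begin{enumerate}[\rm(a)]
\item If $|T|$ has more than one odd prime factor, then it has exactly two. Their product $m$ is $15$ or $21$, and $E$ has a rational $m$-isogeny.
\item Some entry of Table \ref{T1} covers $(T,d)$. Outside a finite set of $j$-invariants that does not depend on $K$, the entry can be taken from rows {\rm A0--A12}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\ell<\ell'$ be odd primes dividing $|T|$. By Theorem \ref{known}(c), each is the degree of an isogeny over $\Q$ or over a quadratic field. The image \texttt{3Ns} is incompatible with \texttt{7Ns} by Lemma \ref{odd}(b), and with $j=j_7$ because $j_7$ is not a cube. So one of the two isogenies is rational, and $\ell\ell'\in\{15,21\}$ by Theorem \ref{known}(b). In particular there is no third odd prime.

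Let $\ell\ell'=15$. The isogeny characters at $3$ and $5$ have $2$-power order, and in the case \texttt{3Ns} we have $T[3]\subseteq E(M)$. So a curve isogenous to $E$ has a point of order $15$ over $M$, and Theorem \ref{known}(h) applies.

Let $\ell\ell'=21$, and suppose that one of the isogenies is not rational. Then $E$ gives a rational point on $X_0(3)\times_{X(1)}X_{\rm sp}^+(7)$ or on $X_{\rm sp}^+(3)\times_{X(1)}X_0(7)$. A point of either curve determines an unordered pair of points on the rank $0$ elliptic curve $X_0(21)$, and we map it to their sum. This map is not constant. Indeed, on the double cover $X_0(21p)$, with $p=7$ or $3$, it pulls the newform $f$ back to $f(z)\pm pf(pz)\ne0$. Since $E$ has a rational isogeny, $j\ne j_7$, and Theorem \ref{known}(i) applies.

\medskip
(b) \emph{Case 1: $T=T_2$.} If $E(\Q)[2]\ne0$, then $T=E(M)_{\tors}$ lies in $\Phi_\Q([M:\Q])$. Otherwise, by Lemma \ref{two}, either $T\in\Phi_\Q(1)$, or $T=(4,4)$ and $i\in K$. So row A0 covers $(T,d)$. This argument is also valid for CM curves.

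\smallskip
In Cases 2--8, $\ell$ is the only odd prime dividing $|T|$. Put $n=[T_\ell:T[\ell]]^2$ and $g=g_\ell(T)$. Thus $g=n$ if $T_\ell$ is cyclic and $g=\ell n$ if not. When $E$ has a rational $\ell$-isogeny, some isogeny character $\psi$ is trivial on $G_K$. We use Lemmas \ref{odd} and \ref{two} throughout, together with three remarks.
\begin{itemize}
\item If $T_\ell$ is not cyclic, then $\mu_\ell\subseteq\Q(E[\ell])\subseteq K$, and $K$ has no real place.
\item If $G_E(2)\cong S_3$ and $T_2\ne0$, then $3[A:\Q]$ divides $d$ for every abelian subfield $A$ of $K$.
\item If $E(\Q)[2]\ne0$ and $\ell\le5$, then $T_2\times(\ell)$ embeds in $E'(M)$, where $E'$ is equal or $\ell$-isogenous to $E$. So it is a subgroup of a member of $\Phi_\Q([M:\Q])$.
\end{itemize}
For $\ell\ge7$ we have $E(\Q)[2]=0$, by Theorem \ref{known}(a),(b).

\smallskip
\emph{Case 2: $\ell\in\{11,13,37\}$.} Here $g\mid d$ and $\Delta\not\sim1$. The curve is not of type $X_{20}$. For $\ell=13,37$ this is because $\Delta\not\sim-1$. For $\ell=11$ it is because the curve $y^2+xy=x^3+x^2-2x-7$ has $j=-11^2$ and $a_3=2$. So $T_2$ is $(1)$, $(2)$, $(2,2)$ or $(4)$, and in the last case $T_\ell$ is cyclic. We now apply Theorem \ref{known}(d).

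Let $\ell=11$. Then $5\mid d$, and the four possibilities for $T_2$ force $d$ to be divisible by $1,3,6,12$ respectively. If $T_{11}$ is not cyclic, then $\sqrt{-11}\in K$. If moreover $T_2=(2,2)$, then also $i\in K$, so $4\mid d$. This gives row B5.

Let $\ell=37$. Then $T_{37}$ is cyclic, since $8$ divides $|G_E(37)|$. The order of $\psi$ is divisible by $12$, so $M$ is cyclic quartic and its quadratic subfield is real. As $\Delta\sim-5$, we get $T_2\subseteq(2)$. This gives row B6.

Let $\ell=13$. If $T_{13}$ is not cyclic, then $|G_E(13)|=468$ and $K$ has an abelian subfield of degree $36$. Also $M\subseteq\Q(\mu_{13})$ and $\Delta\not\sim13$, so $T_2\subseteq(2)$. The last two entries of row A11 apply. If $T_{13}$ is cyclic and $3$ divides the order of $\psi$, then the first four entries of A11 apply. Otherwise $\psi$ has order $4$ and $M=\Q(\psi)$. Then $T_2\subseteq(2)$ by Lemmas \ref{two}(a) and \ref{disc}(c), and row A12 applies.

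\smallskip
\emph{Case 3: $\ell=7$.} Here $n\mid d$. Suppose first that $T_7$ is cyclic. Rows A9 and A10 cover $(T,d)$, unless $E$ is of type $X_{20}$ and $T_2$ is $(4)$, $(4,4)$ or $(8)$. In that case it suffices to prove that $9\mid d$, for then row B3 applies.

If $E$ has a rational $7$-isogeny, this follows from Theorem \ref{known}(g), and only two $j$-invariants occur. Otherwise $G_E(7)$ is \texttt{7Ns}, because $\Delta\sim-1$. Then $\Q(T[7])$ has degree $36$ or $12$. In the second case it has no cubic subfield, because the stabilizer $\{\sm100*\}$ and any antidiagonal matrix generate \texttt{7Ns}. So $9\mid d$ in both cases. These curves lie on the double cover $y^2=1728-j$ of $X_{\rm sp}^+(7)$. It is branched at four cusps and four elliptic points, so it has genus $3$ and finitely many rational points.

Suppose now that $T_7$ is not cyclic. If $j=j_7$, then $T_2\subseteq(2,2)$. The field $\Q(E[7])$ has degree $18$ or $36$ and is abelian over $\Q(\sqrt{-7})$. Since $\Delta\sim2$, it contains no $P_2$. So $54\mid d$ if $T_2\ne0$, and $108\mid d$ if $T_2=(2,2)$. This gives row B4.

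Otherwise $E$ has a rational $7$-isogeny and $42n\mid d$. If $T_2\ne0$, then $126n\mid d$ by Lemma \ref{disc}(d). So rows A9 and A10 apply when $T_2\subseteq(2,2)$. In the remaining case $E$ is of type $X_{20}$ and $T_2$ is $(4)$ or $(4,4)$. The curve \texttt{338b1} has good reduction at $7$, and it is ordinary there because its $7$-torsion is reducible. So one of its isogeny characters is unramified at $7$. By Theorem \ref{known}(g), $\Q(E[7])$ then contains a cyclic cubic field other than $\Q(\zeta_7)^+$. Hence $378n\mid d$. If $T_2=(4,4)$, then also $i\in K$ and $756n\mid d$. This gives row B3.

\smallskip
\emph{Case 4: $\ell=5$.} By Lemma \ref{disc}(a), $\Delta\not\sim\pm1,5$. If $T_5$ is not cyclic, then $M=\Q(\mu_5)$, and so $T_2$ is cyclic.

Let $E(\Q)[2]\ne0$. There is no rational $50$-isogeny, so $\iota_5=1$ and $g\mid d$. If $T_5$ is cyclic, the lists of $\Phi_\Q(1)$, $\Phi_\Q(2)$, $\Phi_\Q(4)$ show that one of the first three entries of A6 applies. If not, then $T_2$ is Galois stable. As there is no rational $20$-isogeny, $T_2=(2)$, and $(5,10)_{20}$ applies.

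Let $E(\Q)[2]=0$. Then $g\mid5d$. The group $T_2$ is $(1)$, $(2)$, $(2,2)$ or $(4)$, and $d$ is divisible by $1,3,6,12$ respectively. If $T_5=(5)$, rows A0 and A6 apply. If $T_5$ is cyclic of larger order, row A7 applies. If $T_5$ is not cyclic, then $T_2\subseteq(2)$ and row A8 applies.

\smallskip
\emph{Case 5: $\ell=3$ and $G_E(3)$ is \texttt{3Ns}.} Here $T_3$ is cyclic and $4n\mid d$. If $E(\Q)[2]\ne0$, the list of $\Phi_\Q(4)$ shows that
\begin{equation}\label{five}
T_2\in\{(2),\ (4),\ (2,2),\ (2,4),\ (8)\}.
\end{equation}
If $E(\Q)[2]=0$, then $E$ is not of type $X_{20}$, by Lemma \ref{disc}(b). Since $M$ has type $3$, we get $T_2\subseteq(2,2)$. Rows A0, A2 and A3 cover all these cases.

\smallskip
In Cases 6--8, $\ell=3$ and $E$ has a rational $3$-isogeny.

\smallskip
\emph{Case 6: $E(\Q)[2]\ne0$ and $\iota_3=1$.} Here $g\mid d$ and \eqref{five} holds. If $T_3$ is cyclic, the lists of $\Phi_\Q(1)$, $\Phi_\Q(2)$, $\Phi_\Q(4)$ show that one of $(6)_1$, $(12)_1$, $(2,6)_1$, $(2,12)_2$, $(24)_4$ applies.

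If $T_3$ is not cyclic, then $F\subseteq M$ and $6n\mid d$. Also $T_2$ is $G_F$-stable, so $T_2\ne(8)$ by Lemma \ref{disc}(e). If $T_2=(2,4)$ and $M=F$, then a $2$-isogenous curve has a $24$-isogeny over $F$, which is again impossible. So one of $(3,6)_2$, $(3,12)_6$, $(6,6)_6$, $(6,12)_{12}$ applies.

\smallskip
\emph{Case 7: $E(\Q)[2]\ne0$ and $\iota_3>1$.} By Proposition \ref{three}(a), $g\mid3d$ and the isogeny class contains a rational $9$-isogeny. Write $E\colon y^2=x(x^2+ax+b)$. Then $\Delta\sim a^2-4b$, and the $2$-isogenous curve has discriminant $\sim b$. By Lemma \ref{disc}(b), neither $\Delta$ nor $b$ is $\sim1,-1,-3$.

We first show that $(2,4)\not\subseteq T$. Suppose the contrary. Let $M_0=\Q(\sqrt\Delta)\subseteq M$, and let $r,\bar r$ be the roots of $x^2+ax+b$. Some point of order $2$ is divisible by $2$ over $M$. So, after possibly exchanging the roots, one of the pairs $\{-r,-\bar r\}$ and $\{r,r-\bar r\}$ consists of squares in $M$. As $[M:M_0]\le2$, one member of the pair or their product is a square in $M_0$. For the first pair this gives $b\sim1$ or $b\sim\Delta$. For the second, taking norms shows that one of $b$, $-\Delta$, $-b\Delta$ is a rational square. Hence $b\Delta\sim\pm1$.

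Now $v=16(a^2-4b)/b\sim b\Delta$ is the coordinate on $X_0(2)$ with $j=(v+16)^3/v$. On $X_0(6)$ we have $v=u(u+8)^3/(u+9)$. So we get a rational point on one of the curves $\pm y^2=u(u+8)(u+9)$. They have conductors $24$ and $48$, and Mordell--Weil groups $(2,2)$ and $(2,4)$. Apart from cusps, the points have $u=-6$ or $-12$. These give the CM values $j=0$ and $54000$, a contradiction.

Next suppose that $T_2$ is cyclic of order at least $4$. There is no rational $36$-isogeny, so $M/\Q$ is not Galois. Thus $M$ is quartic, and its only quadratic subfield is $\Q(x(P_4))=\Q(\sqrt b)\ne F$. So $T_3$ is cyclic. The group $T_2$ is stable under $G_{\Q(\sqrt b)}$, and Theorem \ref{known}(b) excludes a $72$-isogeny over this field. Hence $T_2=(4)$.

So $T_2$ is $(2)$, $(2,2)$ or $(4)$, and $d$ is divisible by $1,2,4$ respectively. If $T_3=(3)$, an entry with $\delta=1$ applies. If $T_3$ is cyclic of larger order, row A4 applies. If $T_3$ is not cyclic, row A5 applies, because $\sqrt\Delta\notin F$.

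\smallskip
\emph{Case 8: $E(\Q)[2]=0$.} If $T_2=0$, then $g\mid9d$, and one of $(3)_1$, $(9)_1$, $(3,3)_2$, $(3,9)_6$ applies. Otherwise $K$ contains a field $k=\Q(P_2)$, and
\begin{equation}\label{key}
3g\ \text{ divides }\ \iota_3(k)\,d .
\end{equation}
In particular $g\mid3d$, by Proposition \ref{three}(c). If $T_2=(2)$, then one of $(6)_1$, $(18)_3$, $(3,6)_2$ applies.

We claim that $n\mid d$ if $\Delta\sim1$ and $M=\Q$. In this situation $T_3=(3^b)$, and we may assume $b\ge2$. The Galois group of $k(E[9])/\Q$ has a normal Sylow $3$-subgroup with quotient a $2$-group. As $M=\Q$, the degree of $k(T[9])$ is therefore a power of $3$. It is at least $9$, because no member of $\Phi_\Q(3)$ contains $(2,18)$. By Proposition \ref{three}(e), $[k(T_3):k(T[9])]=9^{b-2}$. The claim follows.

Let $T_2=(2,2)$, with $T_3$ cyclic. If $d$ is even, then $(2,6)_1$ or $(2,18)_6$ applies. If $d$ is odd, then $(2,6)_1$ applies by the claim.

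Let $T_2=(2,2)$, with $T_3$ not cyclic. Then $2n\mid d$. If $\Delta\not\sim1,-3$, then $(6,6)_4$ applies. If $\iota_3(k)\le3$ or $T=(6,6)$, then $(6,6)_6$ applies, by \eqref{key} and $3\mid d$. In the remaining case $(6,18)_{18}$ applies, and only finitely many $j$-invariants occur, by Proposition \ref{three}(f).

Finally let $T$ have a point of order $4$. If $E$ is not of type $X_{20}$, then $T_3$ is cyclic and $12\mid d$. For $T_2=(4)$ we use $(12)_1$ or $(36)_{12}$. For $T_2=(2,4)$ we use the claim and $(2,12)_2$.

If $E$ is of type $X_{20}$, then only two $j$-invariants occur. For them $\iota_3(k)=\iota_3=1$, so $3g\mid d$. For $T_2=(4)$ we use $(12)_1$ or $(3,12)_6$. For $T_2=(8)$, the group $T_3$ is cyclic and we use $(24)_4$. For $T_2=(4,4)$ we have $i\in K$, and row B1 applies.

\smallskip
By (a), two cases remain. In both, $E(\Q)[2]=0$, $\Delta\sim-2$, and $\iota_\ell=1$ for the two odd primes $\ell$ involved.

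\smallskip
\emph{Case 9: $15$ divides $|T|$.} The product $g_3(T)g_5(T)$ divides $d$. If $T_2\ne0$, then so does three times this product, by Proposition \ref{three}(c). By the data for \texttt{50b1}, there is a character $\epsilon$ with $\epsilon^2=1$ such that the isogeny characters are $\epsilon,\epsilon\chi_5$ at $5$ and $\epsilon\chi_5^2,\epsilon\chi_5^2\chi_3$ at $3$. One character of each pair is trivial on $G_K$. Taking their quotient shows that $M$ contains $\sqrt5$ or $\sqrt{-15}$.

By Lemma \ref{two}(a), $T_2\subseteq(2,2)$. If $T_2$, $T_3$ or $T_5$ is not cyclic, then $M$ contains $\sqrt{-2}$, $\sqrt{-3}$ or $\mu_5$ respectively. Each of these forces $[M:\Q]=4$, and no two can occur together. This gives row B7.

\smallskip
\emph{Case 10: $21$ divides $|T|$.} Here $g_7(T)\mid d$. If $T_2$, $T_3$ or $T_7$ is not cyclic, then $M$ contains $\sqrt{-2}$, $\sqrt{-3}$ or $\sqrt{-7}$ respectively. So at most two of these groups are non-cyclic, and each such group contributes a factor $2$ to $d$. If $T$ has a point of order $4$, then $T$ is cyclic, $T_2=(4)$ and $4\mid d$.

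It remains to find the power of $3$. The $7$-isogeny characters are $\epsilon\xi$ and $\epsilon\xi^{-1}\chi_7$, where $\epsilon^2=1$ and $\xi$ is cubic of conductor $9$. So $K$ contains an abelian field $A$ of exponent $3$, of degree $3$ if $T_7$ is cyclic and of degree $9$ if not.

Write $T_3=(3^a,3^b)$. The $\SL_2(\Z_3)$-orbits of embeddings of $T_3$ have length with $3$-part $g_3(T)$ if $a\le1$, and $g_3(T)/3^{a-1}$ if $a\ge2$. By Proposition \ref{three}(d), this number divides the degree of $K$ over $K\cap\Q^{\rm ab}(P_2)$, where we take $P_2\in T$ if $T_2\ne0$. That intersection contains $A(\mu_{3^a})$, whose degree over $A$ is divisible by $3^{a-2}$ if $a\ge2$. Therefore $d$ is divisible by $[A:\Q]\,g_3(T)$, multiplied by $3$ if $T_2\ne0$ and divided by $3$ if $a\ge2$. Together these conditions give row B8.
\end{proof}

\subsection{Curves with Complex Multiplication}

\begin{proposition}\label{CM}
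\begin{enumerate}[\rm(a)]
\item If $E/\Q$ has CM, then $(T,d)$ is covered by Table \ref{T1}, or Table \ref{T2} has an entry $(T,\delta)$ with $\delta\mid d$.
\item For every entry $(H,\delta)$ of Table \ref{T2} we have $H\in\Phi_\Q(\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Case 1 above, we may assume that $T$ is not a $2$-group. If $D=-4$ or $-16$, then $G_E(p)$ is the full normalizer of a Cartan subgroup for every odd $p$ \cite[Proposition 1.14]{Zy}. A point of order $p$ then has degree $p^2-1$ if $p\equiv3\pmod4$, and degree $2(p-1)$ or $(p-1)^2$ otherwise. All of these are divisible by $8$. So we are in the setting of \S\ref{cmback}.

Write $\OO T=E[\fa]$ and $d'=[KL:L]$. Then $[L(E[\fb]):L]$ divides $d'$ for every ideal $\fb\supseteq\fa$. There are two types.
\begin{enumerate}[(I)]
\item $L\subseteq K$. Then $T=E[\fa]$, and $d'=d/2$ is not divisible by $4$.
\item $L\not\subseteq K$. Then $d'=d$, and some element of $G_K$ acts conjugate-linearly. Hence $\fa=\bar\fa$. This element has trace $0$, so the odd part of $T$ is cyclic.
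\end{enumerate}
Let $\fa_2$ and $\fa_\ell$ be the components of $\fa$ at $2$ and $\ell$, and let $\fa'$ be its part prime to $2\ell$. Since $w(\fa')$ is odd, the $2$-part of $\phi(\fa')$ divides $d'$. An inert prime $p$ contributes $p^2-1$ to $\phi(\fa')$, and each split prime ideal contributes $p-1$. So $\fa'=\mathfrak p^m$ in type I and $\fa'=(p^m)$ in type II, where $q=p^m$ is as in Table \ref{T2} and $\mathfrak p\mid p$. Accordingly $\phi(\fa')$ is $\varphi(q)$ or $\varphi(q)^2$.

Let $D=-8$, so that $q>1$ and $2\varphi(q)\mid d$. If $T_2\ne(2)$, then $2\fa'\supseteq\fa$. But $\tau\in U_{2\fa'}$, so $2\phi(\fa')$ divides $d'$, and $8\mid d$. Hence $T=(2q)$.

Now let $\ell$ be odd, and put $B=E[\fa_\ell]=(\ell^a,\ell^b)$. Then $\fa_\ell=\ell^a\mathfrak c$ with $\OO/\mathfrak c=\Z/\ell^{b-a}\Z$. Since $D$ is a square in this ring, $b-a\le v_\ell(D)$. Also $\phi(\fa_\ell)=\varphi(\ell^{a+b})$. We have $T=T_2\times B\times(q)$ in type I and $T=T_2\times(\ell^bq)$ in type II. With $c=\phi(\fa_2)$, formula \eqref{cmdeg} shows that
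\begin{equation}\label{cmbound}
c\,e\,\phi(\fa')\ \text{ divides $d'$ if }D\ne-3,\qquad\text{and divides $3d'$ if }D=-3 .
\end{equation}
In particular $q=1$ if $c$ is even. The possibilities at $2$ are as follows.
\begin{itemize}
\item $D\equiv5\pmod8$. Then $\fa_2=(2^i)$, with $c=1,3,12$ for $i=0,1,2$. In type I, $i\le1$. In type II, $i\le2$ and $T_2=(2^i)$, because a conjugate-linear map is not the identity on $E[2]$.
\item $D=-7$. Then $2$ splits. In type I, $T_2=(2,2)$ or $(2,4)$, with $c=1$ or $2$. In type II, $T_2=(2)$ or $(4)$, with $c=1$ or $4$.
\item $D=-12,-28$. Then $\OO\otimes\Z_2$ is local with residue field $\F_2$, so $|E[\fa_2]|=2c$. In type I, $T_2=(2)$, $(4)$ or $(2,2)$. In type II, if $\OO/\fa_2$ is cyclic, then conjugation acts trivially on it, and $2\in\fa_2$. So $T_2\subseteq E[\fa_2]=(2)$, $(2,2)$ or $(2,4)$.
\end{itemize}
For $D\ne-3$, the bound \eqref{cmbound} now gives the rows of Table \ref{T2} for $D$, with three exceptions. The group $(2,2)\times B$ for $D=-12,-28$ in type I is listed under $D=-3,-7$. The group $(2\cdot7^bq)$ for $D=-7$ is listed under $D=-28$. Finally, let $D=-7,-12,-28$ in type II, with $T_2\ne(2)$. Then $q=1$, and $e$ is a multiple of $\frac{\ell-1}2\ell^{2b-2}$. So one of $(2,14)_3$, $(28)_{12}$, $(2,28)_{12}$, $(2,6)_1$, $(12)_1$, $(2,12)_2$ covers $(T,d)$.

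Let $D=-3$. In type I we get the two rows for $D=-3$, unless $T_2=0$ and $a=0$. In that case $e=1$, and $2\varphi(q)\mid d$ because $w(\mathfrak p^m)=1$. This is an entry for $D=-27$. In type II with $a\ge1$, replacing $a$ by $a-1$ divides $e$ by $3$ and gives an entry for $D=-27$. In type II with $a=0$ and $q=1$, the group $T$ is $(3)$, $(6)$ or $(12)$. In type II with $a=0$ and $q>1$, we have $T=B\times(q)$ or $(2)\times B\times(q)$, and $2\varphi(q)$ divides $\varphi(q)^2/3$, which divides $d$. These are entries for $D=-27$ and $D=-12$.

\smallskip
(b) Each entry arose above from an ideal $\fa$, and we may take $\fa_\ell=\ell^a\mathfrak c$ with $\mathfrak c=(\ell^{b-a},\sqrt D)$. This $\fa$ lies in every maximal ideal of index $2$. Hence $\phi(\fb)>\phi(\fa)$ whenever $\fb\subsetneq\fa$.

Suppose that $b>0$. If $D\ne-3$, twist $E$ so that $G_\Q$ acts on $E[(\ell,\sqrt D)]$ through a character of odd order. This is possible because $\ell\equiv3\pmod4$. If $D=-3$, take $y^2=x^3+1$ for the first row and $y^2=x^3+16$ for the second. These curves have $E[2\lambda]\subseteq E(F)$ and $E[3]\subseteq E(F)$ respectively. In all cases $w(\fa)=|\OO^\times|$. By \eqref{cmdeg}, the field $N=L(E[\fa])$ satisfies $E(N)_{\tors}=E[\fa]$.

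Suppose that $b=0$ or $D=-8$. Take the same curves, or any curve if $D=-8$, and twist by a large prime $r$. Then $w(\fb)$ is odd for every $\fb$ prime to $r$, and the odd part of $w$ is unchanged. Only finitely many $\fb$ satisfy $\phi(\fb)\le6\phi(\fa)$. So for $r$ large we again have $E(N)_{\tors}=E[\fa]$.

For an entry of type I take $K=N$. For an entry of type II take $K=N\cap\R$, so that $E(K)_{\tors}=E[\fa]\cap E(\R)$. By the choice of twist, the cyclic group $E[\mathfrak c]$ is real. So the $\ell$-part of this intersection is $(\ell^b)$, and the whole intersection is the cyclic group listed. In both types $[K:\Q]=\delta$, by \eqref{cmdeg}.
\end{proof}

\subsection{Realizing the Entries of Table \ref{T1}}

\begin{proposition}\label{exist}
Let $(H_0,\delta)$ be an entry of Table \ref{T1}, and let $H_0\preceq H$. Then $H=E(K)_{\tors}$ for a non-CM curve $E/\Q$ and a field $K$ of degree dividing $\delta[H:H_0]^2$. For rows {\rm A0--A12} this happens for infinitely many $j$-invariants.
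\end{proposition}

\begin{proof}
For row A0 and $H=H_0$ this is known. If $H\ne H_0$, we may replace the entry by one of $(9)_1$, $(25)_5$, $(18)_3$, $(3,9)_6$. So we consider the other rows.

\smallskip
\emph{Step 1: the curves.} We use the curves in the last column. Each of the rows A1--A12 describes infinitely many $j$-invariants. For A1--A3 and A6 this is classical, and for A9 we add Hilbert's irreducibility theorem. Row A4 consists of suitable twists of the curves on $X_0(18)$, and their quotients by the rational point of order $3$ lie in A5. For A8, A11 and A12 see \cite{Zy}, and for A10 see \cite{N1}. The quotients by $\mu_5$ of the curves in A8 lie in A7. From these families we discard the finitely many $j$-invariants with CM or with a rational $15$- or $21$-isogeny.

Each curve has a subgroup $S\cong H_0$ such that $K_0=\Q(S)$ has degree dividing $\delta$. Outside row B2, take each odd part $S_\ell$ to be the kernel of the given isogeny, or $E[\ell]$, or $E[9]$; for $(3,9)$ take $E[3]+E(\Q)_{\tors}$. These subgroups generate a Galois field, and the degree bounds follow from three facts.
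\begin{itemize}
\item $[\Q(E[\ell]):\Q]$ divides $\ell\,[\Q(\psi,\mu_\ell):\Q]$ for an isogeny character $\psi$. It equals $18$ in row B4 and $110$ in row B5.
\item In row B8, $\Q(E[9])$ has degree dividing $486$ and contains the field $\Q(\zeta_9)^+$ of the $7$-isogeny character. In row B7, $\Q(E[5])$ contains the field $\Q(\sqrt5)$ of the $3$-isogeny character.
\item Adjoining $P_2$, then all of $E[2]$, and halving a point of even order are extensions of degrees dividing $3$, $2$ and $4$. In rows B1 and B3, $\Q(E[4])$ has degree $6$ and a real $P_4$ has degree $3$.
\end{itemize}

In row B2, $E$ is a twist of $y^2=x^3-x^2-2x+1$. Thus $k=\Q(E[2])=\Q(\zeta_7)^+$ and $h=t=1$. Proposition \ref{three}(b) gives $\iota_3=3$. The equation $t_1(u)=1$ reads $u^3-u^2-2u+1=0$, so it has a root in $k$. Hence $G_k$ acts on $E[9]$ through a conjugate of $J$. Therefore $E$ has a subgroup $(6,18)$ over $k(E[3])$, a field of degree $18$.

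\smallskip
\emph{Step 2: the image over $K_0$.} For a nonzero finite subgroup $W$ of $E[\ell^\infty]$, let $\Gamma(W)$ be its pointwise stabilizer in $\SL_2(\Z_\ell)$. It is a pro-$\ell$ group, normal in the pointwise stabilizer of $W$ in $\GL_2(\Z_\ell)$. So if the $\ell$-adic image over a field of definition of $W$ contains $\Gamma(W)$, then this remains true after any extension of degree prime to $\ell$. If $W=(\ell^a,\ell^b)$, then in a suitable basis $\Gamma(W)$ contains $\sm1{\ell^a}01$ and $\sm10{\ell^b}1$. Hence the fixed points of $\Gamma(W)$ in $E[\ell^\infty]$ are exactly $W$.

We claim that the image of $G_{K_0}$ contains $\Gamma(S_\ell)$ for each odd $\ell$ dividing $|S|$. Exclude for the moment $\ell=3$ in rows B1, B7 and B8. Then the $\ell$-part of $\iota_\ell\delta$ divides $g_\ell(H_0)$. Indeed, $\iota_3\le9$ in A1; $\iota_3\le3$ in A4, A5 and B2; $\iota_5=5$ in A7 and A8; $\iota_7=7$ in B4; and $\iota_\ell=1$ in all other cases. For A2 and A3 this uses Proposition \ref{three}(a) and the absence of rational $36$-isogenies. So the image of $G_{K_0}$ has index prime to $\ell$ in the pointwise stabilizer of $S_\ell$, and it contains $\Gamma(S_\ell)$.

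In rows B1, B7 and B8, the field $K_0$ has degree prime to $3$ over a field $k'(S_3)$ with $k'\subseteq\Q^{\rm ab}(P_2)$. There the claim for $\ell=3$ follows from Proposition \ref{three}(d).

\smallskip
\emph{Step 3: the odd part.} Extend the embedding $H_0\cong S$ to $H$. The extension is injective; call its image $W$, and put $K=K_0(W)$. For each odd $\ell$ there are $[W_\ell:S_\ell]^2$ ways to extend the $\ell$-part, and $G_{K_0}$ permutes them. If $W_\ell$ is cyclic, then $\Gamma(S_\ell)$ permutes them transitively. Otherwise $G_{K_0}$ acts through a pro-$\ell$ group. In both cases $[K_0(W_\ell):K_0]$ divides $[W_\ell:S_\ell]^2$. So $[K:\Q]$ divides $\delta[H:H_0]^2$, and in particular it is not divisible by $8$.

The image of $G_{K_0(W_\ell)}$ contains $\Gamma(W_\ell)$, and hence so does the image of $G_K$. Thus $E(K)[\ell^\infty]=W_\ell$ for each odd $\ell$ dividing $|H|$. By Proposition \ref{nonCM}(a), no other odd prime divides $|E(K)_{\tors}|$.

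\smallskip
\emph{Step 4: the $2$-part.} By Step 3 with $H=H_0$, the group $E(K_0)_{\tors}$ contains $H_0$ and has the same odd part. By Proposition \ref{nonCM}(b), Table \ref{T1} covers it in degree $\delta$. Inspection of the table shows that it must equal $H_0$, except possibly for three entries of row A9. For $(14)_3$, $(28)_{12}$ and $(7,14)_{126}$, the table also allows $(2,14)$, $(2,28)$ and $(14,14)$ respectively. The assumption $\Delta\not\sim\pm1,-7$ excludes these, using Lemma \ref{two}(a) for the second.

It remains to see that the $2$-primary torsion does not grow in the odd degree extension $K/K_0$. If $|H_0|$ is even, then the $2$-adic image over $K_0$ is a pro-$2$ group, so it cannot grow. If $|H_0|$ is prime to $6$, then so is $[K:K_0]$, and again it cannot grow. In the remaining cases $|H_0|$ is odd and we are in row A1, B7 or B8. There $\Delta\not\sim1,-3$, and $K$ has degree prime to $3$ over $K\cap\Omega$. So $E(K)[2]=0$ by Proposition \ref{three}(c).
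\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We recall first that for any $E/K$ and any $m\ge1$, some extension $K'/K$ of degree $m$ has $E(K')_{\tors}=E(K)_{\tors}$. Indeed, only finitely many torsion points have degree at most $m$ over $K$. It suffices to take $K'$ totally ramified at a prime that is unramified in the fields of definition of these points.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $H=E(K)_{\tors}$ with $[K:\Q]=d$. If $E$ has no CM, then (i) holds by Proposition \ref{nonCM}. If $E$ has CM, then (i) or (ii) holds by Proposition \ref{CM}(a).

Conversely, if (i) holds, then Proposition \ref{exist} realizes $H$ on a non-CM curve in a degree dividing $d$. If (ii) holds, then Proposition \ref{CM}(b) realizes $H$ in a degree dividing $d$. By the observation above, $H$ is also realized in degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
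There are only thirteen rational CM $j$-invariants. So if $H\in\Phi_\Q^\infty(d)$, then $H$ is attained by a non-CM curve outside the finite set of Proposition \ref{nonCM}(b), and one of the rows A0--A12 covers $(H,d)$. The converse follows from the last assertion of Proposition \ref{exist} and the observation above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor12}]
No odd square other than $1$ divides $12$. So $\Phi_\Q(12)$ consists of the groups in the two tables with $\delta\mid12$. Rows A0--A12 give $40$ groups. Rows B1--B8 add $(15)$, $(21)$, $(30)$, $(37)$, $(2,30)$, $(3,15)$ and $(4,12)$. Table \ref{T2} adds $(42)$, $(2,42)$ and $(3,21)$, all with $q=7$ and $D=-12$ or $-3$.
\end{proof}

\section{Degrees divisible by 8}\label{last}

The hypothesis on $d$ entered in two ways. It gave $[M:\Q]\le4$. Also, since $8\mid p^2-1$ for every odd prime $p$, it removed the primes with surjective or non-split Cartan image.

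The second point is a real obstacle to a classification in all degrees. Let $p>37$ be a prime that splits in all nine imaginary quadratic fields of class number one, and put $d=2(p^2-1)$. For a CM curve, $|G_E(p)|$ is $2(p-1)^2$ or a third of this number, and neither divides $d$. For a non-CM curve, $G_E(p)$ is either $\GL_2(\F_p)$ or a subgroup of the normalizer of a non-split Cartan subgroup \cite{Ma,BPR}, and that normalizer has order $d$. So some member of $\Phi_\Q(d)$ contains $(p,p)$ if and only if some non-CM curve over $\Q$ has non-surjective mod $p$ representation. Determining $\Phi_\Q(d)$ for every multiple of $8$ would therefore decide Serre's uniformity question for a set of primes of positive density.

\end{document}
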